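\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\dtv}{d_{\textsc{tv}}}
\newcommand{\SK}{\mathsf{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\capa}{cap}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

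\title[Heavy-tailed spin glasses on super-exponential timescales]{Metastability for heavy-tailed spin glasses\\ on all super-exponential timescales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Glauber dynamics of the mean-field spin glass whose couplings have tail exponent $\alpha\in(0,1)$. Gheissari and Grant approximated it by a Markov chain on wells at times $\exp(aN^\gamma)$, for $\frac{5\alpha+1}{2\alpha(2\alpha+1)}<\gamma<\frac1\alpha$. We prove such an approximation, with explicit rates, for all $1<\gamma<\frac1\alpha$ at every temperature, and for all $\frac1{1+\alpha}<\gamma<\frac1\alpha$ at high temperature. It holds from every initial configuration, with a stretched-exponentially small error that is uniform in the observation times. For $\gamma>\frac1{2\alpha}$ the chain is that of Gheissari and Grant. For smaller $\gamma$ the wells are given by deep local minima of small trees of large bonds. The exponent $\frac1{1+\alpha}$ is optimal for the underlying separation of timescales.
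\end{abstract}

\maketitle

\section{Introduction}

A spin glass out of equilibrium is expected to spend almost all of its time in the wells of its landscape, and to move between them by rare activated jumps. The strongest form of this picture says that the label of the current well evolves as a Markov chain with computable rates. For a fixed landscape at vanishing temperature this is classical \cite{FW,BdH}. In high dimension and at fixed temperature much less is known, because the number of wells diverges and their depths crowd together. The basic example is the random energy model \cite{BBG}.

The L\'evy spin glass of Cizeau and Bouchaud \cite{CB} is a mean-field model whose couplings have tail exponent $\alpha$, so that the bonds above any fixed size form a sparse random graph; see \cite{CKS} for its equilibrium theory. For $\alpha\in(0,1)$, Gheissari and Grant \cite{GG} proved the Markov chain picture for its Glauber dynamics, started from a uniform configuration, on the timescales $\exp(aN^\gamma)$ with
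\[
\gamma_0:=\frac{5\alpha+1}{2\alpha(2\alpha+1)}<\gamma<\frac1\alpha\,.
\]
To our knowledge this is the widest range obtained so far. Its upper end is the exponent of the mixing time. Its lower end exceeds $\max(1,\frac1{2\alpha})$ and comes from the method, which needs the large bonds to be vertex disjoint and to have widely spaced values.

In this paper we replace $\gamma_0$ by $1$ at every temperature, and by $\frac1{1+\alpha}$ at high temperature. For example, when $\alpha=\frac12$ the interval $(\frac74,2)$ becomes $(1,2)$, and $(\frac23,2)$ at high temperature. We also show that the picture does not extend to all $\gamma>0$. The wells of \cite{GG} fail to contain the dynamics when $\gamma<\frac1{3\alpha}$, and the timescales no longer separate when $\gamma\le\frac1{1+\alpha}$.

\subsection{The wells and the jump process between them}
Fix $\alpha\in(0,1)$ and $\beta>0$. Let $(J_{ij})_{i<j\le N}$ be i.i.d.\ with density $\frac{\alpha}{2N}|x|^{-1-\alpha}\one\{|x|\ge N^{-1/\alpha}\}$, and let
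\[
\pi(\sigma)\propto\exp\Big(\beta\sum_{i<j}J_{ij}\sigma_i\sigma_j\Big)\,,\qquad\sigma\in\Sigma_N=\{\pm1\}^N\,.
\]
``With high probability'' always refers to the couplings. The Glauber dynamics $X$, with generator $L$, jumps from $\sigma$ to the configuration $\sigma^v$ flipped at $v$ at rate $c_v(\sigma)=\pi(\sigma^v)/(\pi(\sigma)+\pi(\sigma^v))$.

The edge $e=ij$ has \emph{weight} $w_e=2\beta|J_e|$, and is \emph{satisfied} if $J_e\sigma_i\sigma_j>0$. Up to a constant, $-\log\pi(\sigma)$ is the total weight of the unsatisfied edges. For $a,\gamma>0$ put
\[
h=aN^\gamma\,,\qquad t=e^h\,,\qquad\Lambda=\log N\,,\qquad\delta=\tfrac1{10}\big((1+\alpha)\gamma-1\big)\,.
\]

The wells of \cite{GG} are obtained by fixing a satisfying assignment on each edge of $E_{a,\gamma}=\{e:w_e\ge h\}$. These edges are vertex disjoint with high probability only if $\gamma>\frac1{2\alpha}$. For $\frac1{1+\alpha}<\gamma<\frac1\alpha$, so that $\delta>0$, we replace them by small trees, chosen so that their energy differences dominate their interaction with the other spins.

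\begin{definition}\label{def:core}
An edge is \emph{strong} if $w_e>N^\delta$, and \emph{weak} otherwise. A \emph{cluster} is a connected component of the graph of strong edges on $[N]$. For a cluster $T$ with edge weights $w_1>\dots>w_m$, and $0\le j\le m$, set
\[
b_j=N^{2\delta}+\sum_{i>j}w_i\,,\qquad
\rho_j=\min\Big\{\Big|\chi_0h+\sum_{i=1}^j\chi_iw_i\Big|:\ 0\ne\chi\in\{0,\pm1\}^{j+1}\Big\}\,.
\]
Let $j_T$ be the least $j$ with $\rho_j\ge\Lambda b_j$. The \emph{cores} of $T$ are the connected components formed by its $j_T$ heaviest edges. The \emph{bulk} $B$ is the set of vertices of the clusters with $j_T=0$.
\end{definition}

With high probability $j_T$ exists for every $T$, and the clusters are trees of bounded size (Section~\ref{sec:prelim}). We also write $F$ for the vertex set of a core $F$. For $\zeta\in\{\pm1\}^F$, the \emph{energy} $U_F(\zeta)$ is the total weight of the unsatisfied edges of $F$. The two states of energy zero are the \emph{ground states}. Let $\Phi_F(\zeta,\xi)$ be the minimum, over single-flip paths from $\zeta$ to $\xi$, of the largest energy on the path.

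\begin{definition}
A state $y\in\{\pm1\}^F$ is \emph{deep} if $\Phi_F(y,\zeta)>U_F(y)+h$ for all $\zeta\ne y$ with $U_F(\zeta)\le U_F(y)$. The core is \emph{active} if its ground states are deep, and then $\cY_F$ denotes its set of deep states. The \emph{wells} are
\[
\cC_y=\{\sigma:\sigma_F=y_F\text{ for all active }F\}\,,\qquad y\in\cY=\prod_{F\text{ active}}\cY_F\,.
\]
We set $\SK(\sigma)=y$ on $\cC_y$, and give $\SK$ a cemetery value outside the wells.
\end{definition}

There are at most $\exp(N^{1-\alpha\gamma+o(1)})$ wells. Two examples show what is new for small $\gamma$. A star whose three weights lie in $(h/2,h)$ is active, although it has no edge in $E_{a,\gamma}$. A path of three edges, whose outer weights exceed the middle one by more than $h$, has deep states in which the middle edge is unsatisfied.

For a configuration $\omega$ outside an active core $F$, run the dynamics on $F$ from $\zeta$ with $\omega$ frozen, and let $q_F^\omega(\zeta,\cdot)$ be the law of the first deep state it visits. Let $q_F$ be the same law for the isolated tree $F$, with Gibbs weights $e^{-U_F}$. Put
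\[
q(\sigma,y)=\prod_{F\text{ active}}q_F(\sigma_F,y_F)\,,\qquad
r_F^\omega(z,z')=\sum_{v\in F}c_v(z,\omega)\,q_F^\omega(z^v,z')\quad(z\ne z'\in\cY_F)\,.
\]
Each $q_F^\omega$ solves a linear system of bounded size. We write $r_F^\sigma$ when $\omega$ is the restriction of $\sigma$.

\begin{definition}
The process $Y$ on $\cY$ changes one coordinate at a time. If $y,y'$ differ exactly at $F$, it jumps from $y$ to $y'$ at rate $tR(y,y')$, where
\begin{equation}\label{eq:rates}
R(y,y')=\E_\pi\big[r_F^\sigma(y_F,y'_F)\,\big|\,\sigma\in\cC_y\big]\,.
\end{equation}
\end{definition}

For comparison, the process of \cite{GG} reverses the edge $vv'\in E_{a,\gamma}$ at rate $tR^\circ(y,y')$, where
\begin{equation}\label{eq:GGrates}
R^\circ(y,y')=\frac12\,\E_\pi\Big[\frac{\pi(\sigma^v)+\pi(\sigma^{v'})}{\pi(\sigma)}\,\Big|\,\sigma\in\cC_y\Big]\,.
\end{equation}
Our high-temperature threshold is
\[
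\beta_1=\Big(\alpha\int_0^\infty\frac{\tanh x}{x^{1+\alpha}}\,dx\Big)^{-1/\alpha}\,.
\]
Since $\tanh x<1-e^{-2x}$, it exceeds the threshold $\frac12\Gamma(1-\alpha)^{-1/\alpha}$ of the high-temperature regime in \cite{GG}.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1)$ and $a,\beta>0$, and assume one of the following:
\[
\text{\rm(a)}\ \ 1<\gamma<\tfrac1\alpha\,;\qquad
\text{\rm(b)}\ \ \gamma=1\text{ and }a>\tfrac{\alpha\beta}{1-\alpha}\,;\qquad
\text{\rm(c)}\ \ \tfrac1{1+\alpha}<\gamma<\tfrac1\alpha\text{ and }\beta<\beta_1\,.
\]
With high probability the following holds for all $\sigma\in\Sigma_N$, all $n$, and all $e^{-N^\delta}\le s_1<\dots<s_n$. Let $X(0)=\sigma$ and $Y(0)\sim q(\sigma,\cdot)$.
\begin{enumerate}
\item The laws of the two well processes satisfy
\[
\dtv\Big(\big(\SK(X(s_it))\big)_{i\le n},\ \big(Y(s_i)\big)_{i\le n}\Big)\le n\,e^{-N^\delta}\,.
\]
\item If also $s_{i+1}-s_i\ge e^{-N^\delta}$ for all $i$, the same bound holds between $(X(s_it))_{i\le n}$ and $(\sigma^{(i)})_{i\le n}$, where, given $Y$, the $\sigma^{(i)}$ are independent with laws $\pi(\cdot\mid\cC_{Y(s_i)})$.
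\item If $\gamma>\frac1{2\alpha}$, the active cores are exactly the edges of $E_{a,\gamma}$, the wells are those of \cite{GG}, and {\rm(1)--(2)} also hold with $R^\circ$ in place of $R$.
\end{enumerate}
\end{theorem}

In case (3), a uniform $X(0)$ gives a uniform $Y(0)$, by symmetry. So the main theorem of \cite{GG} holds as stated for all $\max(1,\frac1{2\alpha})<\gamma<\frac1\alpha$. If $\alpha\le\frac12$ or $\beta<\beta_1$, it holds on the whole interval $(\frac1{2\alpha},\frac1\alpha)$ on which their process is defined.

\subsection{Separation of timescales and its limits}
The approximation rests on the fact that every relaxation mode is either much faster or much slower than $t$. This is a property of the spectrum, and does not depend on a choice of wells. At high temperature we determine exactly when it holds.

\begin{theorem}\label{thm:spectrum}
Let $\alpha\in(0,1)$ and $a,\beta>0$.
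\begin{enumerate}
\item Assume {\rm(a)}, {\rm(b)} or {\rm(c)}. With high probability, $-tL$ has exactly $|\cY|$ eigenvalues in $[0,e^{-N^\delta}]$, and all its other eigenvalues exceed $e^{N^\delta}$. Moreover, the dynamics restricted to any well has mixing time at most $e^{-N^\delta}t$.
\item Let $0<\gamma\le\frac1{1+\alpha}$, and fix $0<c_1<c_2$. The probability that $-tL$ has an eigenvalue in $(c_1,c_2)$ stays bounded away from zero as $N\to\infty$. It tends to one if $\gamma<\frac1{1+\alpha}$.
\end{enumerate}
\end{theorem}

The next statement shows that the wells had to be changed. For $\alpha<\frac13$ it applies inside the range (a).

\begin{proposition}\label{prop:oldwells}
Let $0<\gamma<\frac1{3\alpha}$, fix $a,\beta,s>0$, and let $X(0)$ be uniform. With high probability, the chance that $X(st)$ satisfies every edge of $E_{a,\gamma}$ is $o(1)$.
\end{proposition}

\begin{remark}
We do not settle the case $\beta\ge\beta_1$ with $\frac1{1+\alpha}<\gamma<1$, or with $\gamma=1$ and $a\le\frac{\alpha\beta}{1-\alpha}$. The assumptions {\rm(a)--(c)} are used only to show that the bulk relaxes in time $t^{1-c}$ (Proposition~\ref{prop:bulk}), so our results hold for $\frac1{1+\alpha}<\gamma<\frac1\alpha$ whenever that is true. The bulk is essentially a diluted spin glass. Sellke \cite{Sellke} proved that the low-temperature Sherrington--Kirkpatrick model has mixing time $e^{\Omega(N)}$. We expect the same of the bulk, which would make the exponent $1$ optimal for mixing inside the wells at low temperature, but we have no proof.
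\end{remark}

\subsection{Ideas of the proof}
The cost of decoupling all the large bonds at once is much greater than the spacing of their barriers. We decouple one cluster at a time instead, beginning with the cluster whose barriers are closest to $h$. The $l$-th cluster loses a factor $\exp(lN^{2\delta})$, while its barriers are at distance at least $lN^{9\delta}$ from $h$. This gives a sufficiently sharp Poincar\'e inequality in the wells (Sections~\ref{sec:prelim} and~\ref{sec:wells}).

While a core travels between deep states, the spins around it need not be in equilibrium. We show that they have almost no influence on where it arrives. They could matter only by breaking a tie between two saddles $\pm\theta$, and submodularity of the energy rules out every such tie that would be relevant (Section~\ref{sec:core}).

It follows that $q$ approximately intertwines the generators of $X$ and $Y$. The error is controlled by the entropy dissipation of $X$ and by similar quantities for $Y$, whose integrals over all time are polynomial in $N$. Errors therefore do not accumulate, however often $Y$ jumps (Section~\ref{sec:meta}).

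Several ingredients come from earlier work. Comparison with a product chain over the large bonds is used in \cite{GG}. Averaged jump rates of trace processes are due to Beltr\'an and Landim \cite{BL}. See \cite{ACGM} for intertwining as a description of metastability, and \cite{HS} for coarse-graining bounds by entropy dissipation. Appendix~\ref{app} treats the bulk at high temperature by spectral independence \cite{ALO,CLV}, and proves the two negative results.

\section{Estimates on the couplings}\label{sec:prelim}

Except in Appendix~\ref{app:negative}, we assume $\frac1{1+\alpha}<\gamma<\frac1\alpha$. Then $0<10\delta<\gamma$ and $Nh^{-1-\alpha}\le CN^{-10\delta}$. Constants $c,C$ depend only on $\alpha,\beta,a,\gamma$, and $N$ is large. A \emph{signed sum} has coefficients in $\{0,\pm1\}$.

There are $O(N^{m+1})$ trees with $m$ edges in the complete graph. Hence, for fixed $m$, the expected number of trees of $m$ strong edges whose ordered weights lie in a set $A$ is at most
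\begin{equation}\label{eq:first}
CN\int_{A\cap(N^\delta,\infty)^m}\ \prod_{i=1}^m\frac{dw_i}{w_i^{1+\alpha}}\,.
\end{equation}
Any variable on which we impose no constraint contributes a factor at most $1$.

\subsection{Clusters and cores}

\begin{lemma}\label{lem:clusters}
Let $k=\lceil1/(\alpha\delta)\rceil$. With high probability every cluster is a tree with at most $k$ edges, the weak edges meeting any one cluster have total weight at most $N^{2\delta}$, and $\max_ew_e\le N^{2/\alpha}$.
\end{lemma}

\begin{proof}
The expected number of strong cycles is at most $\sum_{m\ge3}(CN^{-\alpha\delta})^m$. That of strong trees with $k+1$ edges is at most $CN^{1-\alpha\delta(k+1)}$. Both tend to zero. If $W_v$ is the total weight of the weak edges at $v$, then
\[
\E\,e^{N^{-\delta}W_v}\le\exp\big(2N^{1-\delta}\,\E[w_e;\,w_e\le N^\delta]\big)\le\exp(CN^{-\alpha\delta})\le2\,.
\]
So $\max_vW_v\le2N^\delta\log N$ with high probability. The last claim is a union bound.
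\end{proof}

\begin{lemma}\label{lem:cores}
With high probability $j_T$ exists for every cluster $T$. If $\gamma>\frac1{2\alpha}$, then with high probability $j_T\le1$ for every $T$.
\end{lemma}

\begin{proof}
Suppose $T$ has $m\le k$ edges and $\rho_j<\Lambda b_j$ for all $j$. Start from $j=m$. As long as $\Lambda b_j\le h$, the signed sum attaining $\rho_j$ is not $\pm h$, so it involves an edge. Record its heaviest weight $w_i$ and replace $j$ by $i-1$. The new $b_j$ is at most $N^{2\delta}+kw_i$. The index decreases at each step, so the procedure ends with $\Lambda b_j>h$.

Discard the recorded weights below $x_0=N^{2\delta}$, and call the others $x_1<\dots<x_d$. Then $x_d\ge h/(2k\Lambda)$, and each $x_i$ lies within $2k\Lambda x_{i-1}$ of a signed sum of $h$ and of weights smaller than $x_i$. There are boundedly many choices of the indices and signs. For each choice, integrate \eqref{eq:first} from the heaviest weight to the lightest. The variable $x_d$ contributes at most $C\Lambda x_{d-1}(h/\Lambda)^{-1-\alpha}$. For $i<d$ we then integrate $x_i\cdot x_i^{-1-\alpha}\le1$ over an interval of length $C\Lambda x_{i-1}$. The expected number of such clusters is thus at most $C\Lambda^{k+2}Nh^{-1-\alpha}N^{2\delta}=o(1)$.

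Now suppose $j_T\ge2$, and put $x=\max(w_2,N^{2\delta})$. The failure of $j=0$ gives $w_1\ge h/(2k\Lambda)$. The failure of $j=1$ gives $\min(h,w_1,|h-w_1|)<2k\Lambda x$. So either $w_2\ge h/\Lambda^3$, or $x<h/\Lambda^3$ and $|h-w_1|<2k\Lambda x$. By \eqref{eq:first}, the expected number of such clusters is at most
\[
CN(h/\Lambda^3)^{-2\alpha}+C\Lambda Nh^{-1-\alpha}\big(N^{2\delta}+h^{1-\alpha}\big)\,,
\]
which tends to zero if $2\alpha\gamma>1$.
\end{proof}

\subsection{Spacing of the barriers}
Write $b_T=b_{j_T}$ and $\rho_T=\rho_{j_T}$, and let $\Delta_T$ be the distance from $h$ to the set of signed sums of $w_1,\dots,w_{j_T}$, including the empty sum. Then
\begin{equation}\label{eq:scales}
\Lambda N^{2\delta}\le\Lambda b_T\le\rho_T\le\Delta_T\le h\,.
\end{equation}
By Lemma~\ref{lem:clusters}, the edges that meet $T$ and belong to no core have total weight at most $b_T$. List the clusters with $j_T\ge1$ as $T_1,\dots,T_K$, in increasing order of $\Delta_T$.

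\begin{lemma}\label{lem:spacing}
With high probability $\Delta_{T_l}\ge lN^{9\delta}$ for all $l\le K$. In particular $K\le hN^{-9\delta}$.
\end{lemma}

\begin{proof}
Let $n(x)$ count the clusters that are trees with at most $k$ edges and have $j_T\ge1$ and $\Delta_T\le x$. Each has an edge heavier than $h/(2k\Lambda)$, so $\E n(x)\le C\Lambda Nh^{-\alpha}$. If $x\le h/2$, some weight exceeding $h/(2k)$ is confined by the others to boundedly many intervals of length $2x$, so $\E n(x)\le CxNh^{-1-\alpha}$. Hence $\E n(x)\le C\Lambda xN^{-10\delta}$ for all $x>0$. By Markov's inequality and a union bound, with high probability $n(x)\le\frac12xN^{-9\delta}$ for every power of two $x\in[1,2h]$. Taking $x=1$, and then $x\in[\Delta_{T_l},2\Delta_{T_l})$, gives the claim.
\end{proof}

From now on the couplings are fixed and satisfy the conclusions of this section.

\section{The dynamics on a single core}\label{sec:core}

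Fix a core $F$ in a cluster $T$, and drop the subscripts from $U_F,\Phi_F,b_T,\rho_T,\Delta_T$. We write $x\lesssim x'$ for $x\le e^{Cb}x'$. By \eqref{eq:scales}, such factors are negligible compared with $e^{c\rho}$.

\subsection{The energy landscape}
A state of a tree is determined up to sign by its unsatisfied edges. Hence, for all states $\zeta,\xi$,
\begin{equation}\label{eq:generic}
|U(\zeta)-U(\xi)|\ge\rho\ \text{ unless }\xi=\pm\zeta\,,\qquad\text{and}\qquad|U(\zeta)-U(\xi)-h|\ge\Delta\,.
\end{equation}
After changing the signs of some spins, we may assume that the couplings on $F$ are positive. The ground states are then the constant states $\pm\one$, and for the coordinatewise order one checks edge by edge that
\begin{equation}\label{eq:submod}
U(\zeta\wedge\xi)+U(\zeta\vee\xi)\le U(\zeta)+U(\xi)\,.
\end{equation}

\begin{lemma}\label{lem:noties}
Let $A$ be a connected component of $\{U<\lambda\}$ containing no ground state. Then $A\ne-A$, and there is no $\theta$ with $U(\theta)=\lambda$ such that both $\theta$ and $-\theta$ are adjacent to $A$.
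\end{lemma}

\begin{proof}
Let $\eta$ minimize $U$ on $A$. We claim that any path $(\xi_i)$ from $\eta$ to $-\eta$ in $\{U\le\lambda\}$ contains a state of energy $\lambda$ that is comparable with $\eta$.

The pair $(\eta\wedge\xi_i,\eta\vee\xi_i)$ goes from $(\eta,\eta)$ to $(-\one,\one)$, and at each step one spin changes in exactly one member. When a member first leaves $A$, its energy is at least $\lambda$, while the other member has energy at least $U(\eta)$. By \eqref{eq:submod}, $U(\xi_i)=\lambda$ and the other member has energy $U(\eta)$, so it equals $\pm\eta$. It is comparable with $\eta$, and $-\eta$ is not, because $\eta$ is not constant. So it equals $\eta$, which proves the claim.

The claim excludes $A=-A$. If both $\pm\theta$ are adjacent to $A$, then each is adjacent to $A$ and to $-A$, so both are comparable with $\eta$. If they lie on the same side of $\eta$, then $\eta$ is constant. If they lie on opposite sides, then $\theta$ is constant, contradicting $\lambda>0$.
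\end{proof}

\begin{lemma}\label{lem:descent}
If $F$ is active, then for every $\zeta$ there is $y\in\cY_F$ with $\Phi(\zeta,y)\le U(\zeta)+h-\Delta$. If $F$ is not active, the same bound holds with $y=\one$.
\end{lemma}

\begin{proof}
Let $F$ be active, let $A$ be the component of $\{U<U(\zeta)+h\}$ containing $\zeta$, and let $y$ minimize $U$ on $A$. If $y$ were not deep, then $-y\in A$ by \eqref{eq:generic}. By Lemma~\ref{lem:noties}, $y$ would be a ground state, and ground states are deep. So $y\in\cY_F$, and \eqref{eq:generic} gives the bound.

If $F$ is not active, there is a path $(\xi_i)$ from $-\one$ to $\one$ in $\{U\le h-\Delta\}$. The path $(\zeta\vee\xi_i)$ joins $\zeta$ to $\one$, and \eqref{eq:submod} bounds its energy.
\end{proof}

\subsection{Electrical estimates}
Fix a configuration $\omega$ outside $F$. Let $-\log m(\zeta)$ be the total weight of the edges meeting $F$ that are unsatisfied in $(\zeta,\omega)$. Then $\pi(\cdot,\omega)\propto m$ and $e^{-U-b}\le m\le e^{-U}$. The isolated tree is the case $m=e^{-U}$, and all that follows applies to it too. The dynamics on $F$ is the random walk with conductances and Dirichlet form
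\[
c(\zeta,\xi)=\frac{m(\zeta)m(\xi)}{m(\zeta)+m(\xi)}\,,\qquad
\cD(u,f)=\sum_{\{\zeta,\xi\}}c(\zeta,\xi)\big(u(\xi)-u(\zeta)\big)\big(f(\xi)-f(\zeta)\big)\,,
\]
where $\zeta,\xi$ are adjacent. We write $\cD(u)=\cD(u,u)$. Cauchy--Schwarz along an optimal path gives
\begin{equation}\label{eq:path}
\big(u(\zeta)-u(\xi)\big)^2\lesssim e^{\Phi(\zeta,\xi)}\cD(u)\,.
\end{equation}
For $\zeta\notin A$ put $\Phi(\zeta,A)=\min_{\xi\in A}\Phi(\zeta,\xi)$. By \eqref{eq:path}, the effective conductance satisfies $\capa(\zeta,A)\gtrsim e^{-\Phi(\zeta,A)}$. Also $\capa(\zeta,A)\lesssim e^{-\Phi(\zeta,A)}$, since the edges with an endpoint of energy at least $\Phi(\zeta,A)$ separate $\zeta$ from $A$. The renewal bound of potential theory (see \cite[Chapter 8]{BdH}) now gives, for disjoint $A,A'$ not containing $\zeta$,
\begin{equation}\label{eq:renewal}
\p_\zeta(\text{hit $A$ before $A'$})\le\frac{\capa(\zeta,A)}{\capa(\zeta,A')}\lesssim e^{\Phi(\zeta,A')-\Phi(\zeta,A)}\,.
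\end{equation}

For active $F$ and distinct $y,z\in\cY_F$, let $\kappa(y,z)=m(y)r_F^\omega(y,z)$. These are the conductances of the network reduced to $\cY_F$. Indeed, $q_F^\omega g=\sum_yq_F^\omega(\cdot,y)g(y)$ is the harmonic extension of $g:\cY_F\to\mathbb R$, so for every $f$,
\begin{equation}\label{eq:trace}
\cD(f,q_F^\omega g)=-\sum_{y\ne z}\kappa(y,z)f(y)\big(g(z)-g(y)\big)\,.
\end{equation}
In particular $\kappa$ is symmetric. Since harmonic extensions minimize $\cD$,
\begin{equation}\label{eq:dirichlet}
\frac12\sum_{y\ne z}\kappa(y,z)\big(f(z)-f(y)\big)^2\le\cD(f)\,,
\end{equation}
with equality if $f$ is harmonic off $\cY_F$.

\begin{lemma}\label{lem:network}
Let $F$ be active, and let $y\ne z$ be deep.
\begin{enumerate}
\item We have $\kappa(y,z)\lesssim e^{-\Phi(y,z)}$ and $r_F^\omega(y,z)\lesssim e^{-h-\Delta}$.
\item There are distinct deep states $y=y_0,\dots,y_d=z$ with $\kappa(y_i,y_{i+1})\gtrsim e^{-\Phi(y,z)}$ for all $i$.
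\item For $\zeta\ne y$ we have $e^{-U(\zeta)}q_F(\zeta,y)\lesssim e^{-\rho}e^{-U(y)}$.
\item For every $u$,
\[
\sum_\zeta\sum_{y\in\cY_F}m(\zeta)q_F(\zeta,y)\big(u(\zeta)-u(y)\big)^2\lesssim e^{h-\Delta}\cD(u)\,.
\]
\end{enumerate}
If $F$ is not active, {\rm(4)} holds with $\cY_F=\{\one\}$ and $q_F\equiv1$.
\end{lemma}

\begin{proof}
For (1), use $\kappa(y,z)\le\capa(y,z)$ and $\Phi(y,z)\ge\max(U(y),U(z))+h+\Delta$. For (2), let $A\subset\cY_F$ contain $y$ but not $z$. By \eqref{eq:path},
\[
\sum_{y'\in A,\,z'\notin A}\kappa(y',z')=\cD(q_F^\omega\one_A)\gtrsim e^{-\Phi(y,z)}\,.
\]
So every such cut is crossed by a pair with $\kappa\gtrsim e^{-\Phi(y,z)}$, and these pairs connect $y$ to $z$.

Lemma~\ref{lem:descent} and \eqref{eq:renewal} give
\begin{equation}\label{eq:qbound}
e^{-U(\zeta)}q_F(\zeta,y)\lesssim e^{h-\Delta-\Phi(\zeta,y)}\,,
\end{equation}
also when $F$ is not active. With \eqref{eq:path} this proves (4). If $U(\zeta)>U(y)$, then (3) follows from \eqref{eq:generic}. Otherwise $\Phi(\zeta,y)>U(y)+h$, and it follows from \eqref{eq:qbound}.
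\end{proof}

\subsection{Insensitivity to the other spins}
For the rest of this section $F$ is active.

\begin{lemma}\label{lem:insensitive}
For all $\zeta$ and all $y\in\cY_F$, we have $|q_F^\omega(\zeta,y)-q_F(\zeta,y)|\lesssim e^{-\rho}$.
\end{lemma}

\begin{proof}
We use induction on $\widehat U(\zeta)=\min_{z\in\cY_F}\Phi(\zeta,z)$, which is even and takes boundedly many values. Let $\lambda$ be one of them, and let $\pm\theta$ be the states of energy $\lambda$. An optimal path from a state with $\widehat U=\lambda$ visits $\theta$ or $-\theta$, so $\widehat U(\pm\theta)=\lambda$. Call a component of $\{U<\lambda\}$ a \emph{lake} if it contains no deep state. Let $f$ be either $q_F^\omega(\cdot,y)$ or $q_F(\cdot,y)$.

First consider $\theta$; the state $-\theta$ is treated in the same way. If $\theta$ is deep, there is nothing to prove. Otherwise let $\mathcal N$ be the set of its neighbors with $\widehat U<\lambda$. This set is nonempty, by symmetry and by looking at the last visit of an optimal path to $\{\pm\theta\}$. Let $W$ consist of $\theta$ and the lakes adjacent to it. By Lemma~\ref{lem:noties}, no such lake is adjacent to $-\theta$, and neither is $\theta$, since $|F|\ge2$. So every edge leaving $W$ either joins $\theta$ to $\mathcal N$, and has conductance $(1+O(e^{b-\rho}))m(\theta)$, or has conductance at most $e^{-\lambda-\rho}$. As $f$ is harmonic on $W$, the net current out of $W$ is zero. Therefore
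\[
\Big|f(\theta)-\frac1{|\mathcal N|}\sum_{\xi\in\mathcal N}f(\xi)\Big|\lesssim e^{-\rho}\,.
\]
This holds for both choices of $f$, so the claim at $\theta$ follows from the claim on $\mathcal N$.

Any other $\zeta$ with $\widehat U(\zeta)=\lambda$ lies in a lake adjacent to exactly one of $\pm\theta$, say $\theta$. The walk from $\zeta$ leaves the lake at $\theta$, unless it first hits $\{U\ge\lambda+\rho\}$. By \eqref{eq:renewal}, $|f(\zeta)-f(\theta)|\lesssim e^{-\rho}$.
\end{proof}

The currents between deep states can be much smaller than $e^{-\rho}$, so we need a relative version of this lemma. It says that \eqref{eq:trace} remains almost true for the kernel of the isolated tree.

\begin{proposition}\label{prop:harmonic}
For $u\ge0$ and $g:\cY_F\to[0,1]$, put $\cG=\sum_{y\ne z}\kappa(y,z)u(y)^2(g(z)-g(y))^2$. Then
\[
\Big|\cD(u^2,q_Fg)+\sum_{y\ne z}\kappa(y,z)u(y)^2\big(g(z)-g(y)\big)\Big|\lesssim e^{-\rho/2}\big(\cD(u)+\cG\big)\,.
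\]
\end{proposition}

\begin{proof}
Let $D_z=q_F(\cdot,z)-q_F^\omega(\cdot,z)$. By \eqref{eq:trace} we must bound $\cD(u^2,\sum_zg(z)D_z)$, and it suffices to bound the term of one adjacent pair $\zeta,\xi$. Write $c$ for its conductance and $\nabla$ for the difference across it. Put $\lambda_z=\max(\Phi(\zeta,z),\Phi(\xi,z))$.

The current of $q_F^\omega(\cdot,z)$ is an acyclic flow whose only source is $z$. If it sends $I>0$ between $\zeta$ and $\xi$, tracing it backwards gives a path from $z$ through both states on which every edge carries at least $I/C$. The current on an edge is at most its conductance, so $I\lesssim e^{-\lambda_z}$. The same holds for the isolated tree, whose conductances are at least as large. Hence $c|\nabla D_z|\lesssim e^{-\lambda_z}$, and by Lemma~\ref{lem:insensitive},
\[
c\,|\nabla D_z|^2\lesssim e^{-\rho-\lambda_z}\,.
\]
Let $y$ minimize $\lambda_y$. Since $\sum_zD_z=0$, we may replace $g(z)$ by $g(z)-g(y)$. The term of our pair is then
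\begin{equation}\label{eq:oneedge}
\lesssim e^{-\rho/2}\,\cD(u)^{1/2}\sum_{z\ne y}e^{-\lambda_z/2}\big(u(\zeta)+u(\xi)\big)\,|g(z)-g(y)|\,.
\end{equation}

Fix $z\ne y$. We have $\Phi(y,z)\le\lambda_z$, so Lemma~\ref{lem:network}(2) gives a sequence from $y$ to $z$ with $\kappa(y_i,y_{i+1})\gtrsim e^{-\lambda_z}$. By Lemma~\ref{lem:network}(1), $\Phi(y_i,y_{i+1})\le\lambda_z+Cb$, and so $\Phi(\zeta,y_i)$ and $\Phi(\xi,y_i)$ obey the same bound. Now \eqref{eq:path} yields
\[
e^{-\lambda_z/2}\big(u(\zeta)+u(\xi)\big)\lesssim\kappa(y_i,y_{i+1})^{1/2}u(y_i)+\cD(u)^{1/2}\,.
\]
Multiply by $|g(y_{i+1})-g(y_i)|\le1$ and sum over $i$. This shows that the sum in \eqref{eq:oneedge} is $\lesssim\cG^{1/2}+\cD(u)^{1/2}$.
\end{proof}

\section{Relaxation inside the wells}\label{sec:wells}

In this section and the next, we assume (a), (b) or (c), and set
\[
\eps=e^{-N^{2\delta}}\,.
\]
We write $\mu[f]$ for expectations. Under $\mu$, the symbol $\Var_A$ denotes the conditional variance given the spins outside $A$. Put $\cE_A(u)=\sum_{v\in A}\pi[\Var_vu]$, so that $\cE=\cE_{[N]}$ is the Dirichlet form of $L$. For a core $F$, the form $\cE_F$ is the sum over $\omega$ of the forms $\cD$ of Section~\ref{sec:core}, each multiplied by the constant $\pi(\cdot,\omega)/m$.

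We will use the smoothed wells
\[
\widehat\pi(y)=\pi[q(\cdot,y)]\,,\qquad\pi_y(\sigma)=\frac{\pi(\sigma)q(\sigma,y)}{\widehat\pi(y)}\,,\qquad\text{for which}\quad\pi=\sum_{y\in\cY}\widehat\pi(y)\pi_y\,.
\]

\subsection{A comparison lemma}
The following is the perturbation argument of Holley and Stroock \cite{HoS}.

\begin{lemma}\label{lem:split}
Let $\mu$ be $\pi$, $\pi_y$ or $\pi(\cdot\mid\cC_y)$, possibly conditioned on the spins outside $A$. Partition $A$ into sets $A_i$, such that every active core meeting $A$ lies in one part. If the edges joining different parts have total weight at most $b$, then $\mu[\Var_Au]\le e^b\sum_i\mu[\Var_{A_i}u]$.
\end{lemma}

\begin{proof}
Condition on the spins outside $A$. Then $\mu$ has a density $\phi$ with respect to a product measure $\nu$ over the parts, and $\max\phi\le e^b\min\phi$. The quantity $\mu[\Var_{A'}u]$ is the minimum of $\mu[(u-f)^2]$ over $f$ not depending on the spins in $A'$. So its ratio to $\nu[\Var_{A'}u]$ lies between $\min\phi$ and $\max\phi$. Conclude by the Efron--Stein inequality for $\nu$.
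\end{proof}

\subsection{Relaxation of the bulk}
Let $\tau(A)$ be the largest inverse spectral gap of the Glauber dynamics on $A$, over all boundary conditions. For $A\subset B$, apply Lemma~\ref{lem:split} to split $A$ according to clusters, and then into single vertices. Since $b_T\le h/\Lambda$, this gives
\begin{equation}\label{eq:smallsets}
\log\tau(A)\le|A|N^{2\delta}+h/\Lambda\,.
\end{equation}

\begin{proposition}\label{prop:bulk}
There is $c>0$ such that $\tau(B)\le t^{1-c}$ with high probability.
\end{proposition}

\begin{proof}
Case (c) is treated in Appendix~\ref{app:high}. For (a) and (b), fix $M>1$. The edges with $|J_e|>M$ form an Erd\H os--R\'enyi graph with edge probability $M^{-\alpha}/N$, so with high probability its components have size $O(\log N)$. The total weight of all other edges has mean at most $\frac{\alpha\beta}{1-\alpha}M^{1-\alpha}N$ and variance $O(N)$. Split $B$ according to these components. Lemma~\ref{lem:split} and \eqref{eq:smallsets} give
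\[
\log\tau(B)\le\tfrac{\alpha\beta}{1-\alpha}M^{1-\alpha}N+o(N)+o(h)\,.
\]
This suffices in case (a), and in case (b) if $M$ is close enough to $1$.
\end{proof}

We work on this event from now on.

\subsection{The Poincar\'e inequality}

\begin{proposition}\label{prop:poincare}
For all $u:\Sigma_N\to\mathbb R$,
\[
\sum_{y\in\cY}\widehat\pi(y)\Var_{\pi_y}(u)\le\eps^3t\,\cE(u)\,.
\]
Moreover, the dynamics restricted to any well has inverse spectral gap at most $\eps^3t$.
\end{proposition}

\begin{proof}
Use Lemma~\ref{lem:split} to split off $T_1$, then $T_2$ from what remains, and so on. Each step costs $e^{N^{2\delta}}$, so
\begin{equation}\label{eq:peel}
\Var_{\pi_y}(u)\le\sum_{l\le K}e^{lN^{2\delta}}\pi_y[\Var_{T_l}u]+e^{KN^{2\delta}}\pi_y[\Var_Bu]\,.
\end{equation}
Next split each $T=T_l$ into its cores and its remaining single vertices, at cost $e^{b_T}$. We claim that each such piece $P$ satisfies
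\[
\sum_y\widehat\pi(y)\pi_y[\Var_Pu]\le e^{Cb_T+h-\Delta_T}\cE_P(u)\,.
\]
For a single vertex the left side equals $\cE_P(u)$, and $\Delta_T\le h$. For a core $F$, let $\sigma^{F\to z}$ be $\sigma$ with its spins on $F$ replaced by $z$, and put $y_F=\one$ if $F$ is not active. The left side is at most
\[
\sum_{\sigma,y}\pi(\sigma)q(\sigma,y)\big(u(\sigma)-u(\sigma^{F\to y_F})\big)^2
=\sum_\sigma\sum_{z\in\cY_F}\pi(\sigma)q_F(\sigma_F,z)\big(u(\sigma)-u(\sigma^{F\to z})\big)^2\,,
\]
so the claim is Lemma~\ref{lem:network}(4), summed over $\omega$.

Now average \eqref{eq:peel} over $y$. By Lemma~\ref{lem:spacing} and \eqref{eq:scales}, the coefficient of $\cE_{T_l}(u)$ is at most
\[
t\exp\big(lN^{2\delta}+Cb_{T_l}-\Delta_{T_l}\big)\le te^{-\Delta_{T_l}/2}\le\eps^3t\,.
\]
The conditional laws of $\pi_y$ and $\pi$ on $B$ agree, and $KN^{2\delta}=o(h)$. So the coefficient of $\cE_B(u)$ is at most $t^{o(1)}\tau(B)\le\eps^3t$.

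For the last assertion, use \eqref{eq:peel} for $\pi(\cdot\mid\cC_y)$. The active cores now contribute nothing, and the bounds on all other pieces hold under every boundary condition.
\end{proof}

For $u\ge0$ let $\bar u(y)=\pi_y[u^2]^{1/2}$. Since $\pi_y[(u-\bar u(y))^2]=2\bar u(y)(\bar u(y)-\pi_y[u])\le2\Var_{\pi_y}(u)$, we get
\begin{equation}\label{eq:ubar}
\sum_y\widehat\pi(y)\,\pi_y\big[(u-\bar u(y))^2\big]\le2\eps^3t\,\cE(u)\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}(1)]
The functions with $\pi_y[u]=0$ for all $y$ form a space of codimension at most $|\cY|$. On it, $\pi[u^2]\le\eps^3t\,\cE(u)$ by Proposition~\ref{prop:poincare}.

The functions $qg=\sum_yq(\cdot,y)g(y)$ form a space of dimension $|\cY|$. For an active core and any $\omega$, the form $\cD$ is at most that of the isolated tree. So the equality case of \eqref{eq:dirichlet} and Lemma~\ref{lem:network}(1) give
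\[
\cD(q_Ff)\lesssim e^{-h-\Delta}\sum_\zeta m(\zeta)\,(q_Ff)(\zeta)^2\qquad\text{for all }f:\cY_F\to\mathbb R\,.
\]
Summing over $\omega$ and over the at most $N$ active cores yields $t\,\cE(qg)\le\eps\,\pi[(qg)^2]$. The min-max principle now gives the claim on eigenvalues.

Finally, the mixing time is at most the inverse gap times $\log(4/\min\pi)$; see \cite[Chapter 20]{LP}. This logarithm is polynomial in $N$ by Lemma~\ref{lem:clusters}.
\end{proof}

\section{The Markov chain approximation}\label{sec:meta}

\subsection{Approximate intertwining of the generators}
If $y,y'\in\cY$ differ exactly at $F$, put $r_{yy'}(\sigma)=\one\{\sigma_F=y_F\}\,r_F^\sigma(y_F,y'_F)$. Sums over $y,y'$ run over such ordered pairs. Define
\[
\cc(y,y')=\pi[\one_{\cC_y}r_{yy'}]=\pi(\cC_y)R(y,y')\,,\qquad\widehat\cc(y,y')=\pi[q(\cdot,y)\,r_{yy'}]\,.
\]
Since $\kappa$ is symmetric,
\begin{equation}\label{eq:symmetry}
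\pi(\sigma)q(\sigma,y)r_{yy'}(\sigma)=\pi(\sigma')q(\sigma',y')r_{y'y}(\sigma')\qquad\text{if }\sigma_F=y_F,\ \ \sigma'=\sigma^{F\to y'_F}\,.
\end{equation}
So $\cc$ and $\widehat\cc$ are symmetric.

\begin{lemma}\label{lem:soft}
We have $\pi(\cC_y)\le\widehat\pi(y)\le(1+\eps)\pi(\cC_y)$ and $\cc\le\widehat\cc\le(1+\eps)\cc$.
\end{lemma}

\begin{proof}
The lower bounds hold because $q(\cdot,y)=1$ on $\cC_y$. Let $\psi$ be $\pi$ or $\pi r_{yy'}$, and let $F'$ be an active core, different from $F$ in the second case. With $b$ and $\rho$ referring to $F'$, we claim that
\[
\psi(\sigma)\le\exp\big(U_{F'}(y_{F'})-U_{F'}(\sigma_{F'})+Cb\big)\,\psi(\sigma^{F'\to y_{F'}})\,.
\]
This is clear for $\pi$. When $\sigma_F=y_F$, the number $\pi(\sigma)r_{yy'}(\sigma)$ is a reduced conductance of the network on $\{\pm1\}^F$ with vertex weights $\pi(\cdot,\omega)$. Changing the spins on $F'$ multiplies all conductances of this network by the same energy factor, up to $e^{\pm b}$. The reduced network is obtained by boundedly many star-mesh steps, each removing a state $x$ and adding $c(\zeta,x)c(x,\xi)/\sum_\theta c(x,\theta)$ to $c(\zeta,\xi)$. Such a step is homogeneous of degree one, and at most triples logarithmic errors. This proves the claim.

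Now sum $\psi(\sigma)q(\sigma,y)$ over the spins of one core $F'$ at a time. By the claim and Lemma~\ref{lem:network}(3), the sum exceeds its term $\sigma_{F'}=y_{F'}$ by a factor at most $1+e^{Cb-\rho}\le1+\eps/(2N)$.
\end{proof}

To cover \eqref{eq:GGrates} as well, let $R'$ be any rates with $|R'-R|\le\eps R$ such that $\cc'(y,y')=\pi(\cC_y)R'(y,y')$ is symmetric. Write $\nabla g=g(y')-g(y)$, and let
\[
Gg(y)=\sum_{y'}R'(y,y')\nabla g\,,\qquad\Gamma g(y)=\sum_{y'}R'(y,y')(\nabla g)^2\,,\qquad\cR(p,g)=\pi\big[p\,(Lqg-qGg)\big]\,.
\]

\begin{proposition}\label{prop:generator}
For all $p:\Sigma_N\to[0,\infty)$ and $g:\cY\to[0,1]$,
\[
|\cR(p,g)|\le C\eps\Big(\cE(\sqrt p)+\pi\big[p\,q(\Gamma g+|Gg|)\big]\Big)\,.
\]
\end{proposition}

\begin{proof}
Let $u=\sqrt p$, so that $\pi[p\,qf]=\sum_y\widehat\pi(y)\bar u(y)^2f(y)$ for every $f$. Put
\[
\cV=\sum_{y,y'}\pi\big[q(\cdot,y)r_{yy'}(u-\bar u(y))^2\big]\,,\qquad\cG=\sum_{y,y'}\widehat\cc(y,y')\bar u(y)^2(\nabla g)^2\,.
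\]
Lemma~\ref{lem:network}(1) gives $\sum_{y'}r_{yy'}\le1/t$ pointwise, so $\cV\le\eps^2\cE(u)$ by \eqref{eq:ubar}. Lemma~\ref{lem:soft} gives $\cG\le2\pi[p\,q\Gamma g]$. We pass from $\pi[p\,Lqg]$ to $\pi[p\,qGg]$ in four steps.

\emph{Step 1.} Only flips in active cores change $qg$. For fixed $F$ and $\omega$ we have $qg(\cdot,\omega)=q_Fg^\omega$, where $g^\omega$ averages $g$ over the coordinates other than $F$, with weights $\prod_{F'\ne F}q_{F'}(\omega_{F'},\cdot)$. Apply Proposition~\ref{prop:harmonic} to $g^\omega$, use Jensen's inequality on the squared differences, and sum over $\omega$ and $F$. This gives
\begin{align*}
\Big|\pi[p\,Lqg]-\sum_{y,y'}\pi[q(\cdot,y)r_{yy'}u^2]\nabla g\Big|
&\le\eps\Big(\cE(u)+\sum_{y,y'}\pi[q(\cdot,y)r_{yy'}u^2](\nabla g)^2\Big)\\
&\le\eps\big(\cE(u)+2\cV+2\cG\big)\,.
\end{align*}

\emph{Step 2.} Since $|\nabla g|\le1$,
\[
|u^2-\bar u(y)^2|\,|\nabla g|\le(1+\eps^{-1})(u-\bar u(y))^2+\eps\,\bar u(y)^2(\nabla g)^2\,.
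\]
So the main term of Step 1 equals $\sum_{y,y'}\widehat\cc(y,y')\bar u(y)^2\nabla g$, up to an error $(1+\eps^{-1})\cV+\eps\cG$.

\emph{Step 3.} The function $\widehat\cc-\cc'$ is symmetric and bounded in absolute value by $C\eps\,\widehat\cc$. Replacing $\widehat\cc$ by $\cc'$ therefore costs
\[
\frac12\Big|\sum_{y,y'}(\widehat\cc-\cc')(y,y')\,\nabla(\bar u^2)\,\nabla g\Big|\le C\eps\Big(\cG+\sum_{y,y'}\widehat\cc(y,y')(\nabla\bar u)^2\Big)\,.
\]
To bound the last sum, write
\[
\nabla\bar u=\big(\bar u(y')-u(\sigma')\big)+\big(u(\sigma')-u(\sigma)\big)+\big(u(\sigma)-\bar u(y)\big)\,,
\]
square, and sum with the weights in \eqref{eq:symmetry}. By \eqref{eq:dirichlet} the result is at most $6\cV+6\cE(u)$.

\emph{Step 4.} We are left with $\sum_y\pi(\cC_y)\bar u(y)^2Gg(y)$. By Lemma~\ref{lem:soft}, this is within $\eps\,\pi[p\,q|Gg|]$ of $\pi[p\,qGg]$.
\end{proof}

\subsection{Estimates uniform in time}
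All weights are bounded by a power of $N$. By Lemma~\ref{lem:network}(2), the pairs with $\cc'(y,y')\ge e^{-N^C}$ connect $\cY$, and $|\cY|\le2^N$. Cauchy--Schwarz along paths then bounds the spectral gap of $G$ from below. So we can fix $\ell=N^C$, with a larger $C$, such that this gap, all values of $\pi$, and all values of the reversible law of $G$ are at least $e^{-\ell}$.

The next lemma is a form of the classical analyticity of symmetric Markov semigroups \cite{Stein}.

\begin{lemma}\label{lem:analytic}
Let $\|f\|_\infty\le1$. For $A\in\{L,G\}$ and $s>0$ we have $\|Ae^{sA}f\|_\infty\le2\ell/s$. Moreover, $\int_0^\infty\|Ge^{sG}f\|_\infty\,ds\le5\ell^2$.
\end{lemma}

\begin{proof}
The entire function $\phi(z)=e^{zA}f(x)$ is bounded by $1$ for real $z\ge0$. It is bounded by $e^{\ell/2}$ for $\operatorname{Re}z\ge0$, since $e^{zA}$ is then an $L^2$ contraction. The three-lines theorem, in the variable $\log z$, gives $|\phi(z)|\le e^{\ell|\arg z|/\pi}$. This is at most $e^{1/2}$ on the circle $|z-s|=s/\ell$, and Cauchy's estimate proves the first claim. For the second, use the bound $2$ on $[0,1]$, the bound $2\ell/s$ on $[1,e^{2\ell}]$, and the spectral gap bound $2e^{\ell/2}\exp(-se^{-\ell})$ afterwards.
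\end{proof}

Fix $\sigma\in\Sigma_N$, and let $p_s=e^{sL}(\sigma,\cdot)/\pi$. We will twice use the inequality
\begin{equation}\label{eq:fisher}
4\,\cE(\sqrt p)\le-\pi[(Lp)\log p]\qquad(p>0)\,,
\end{equation}
which follows from $4(\sqrt x-\sqrt{x'})^2\le(x-x')(\log x-\log x')$.

\begin{proposition}\label{prop:semigroup}
For all $s\ge0$, we have $\dtv\big(e^{sL}q(\sigma,\cdot),\,qe^{sG}(\sigma,\cdot)\big)\le C\ell^2\eps$.
\end{proposition}

\begin{proof}
Fix a time $s_*$ and $f:\cY\to[0,1]$, and let $g_s=e^{(s_*-s)G}f$. Since $G(g^2)=2gGg+\Gamma g$,
\begin{equation}\label{eq:duhamel}
\frac d{ds}\pi[p_s\,qg_s]=\cR(p_s,g_s)\,,\qquad\frac d{ds}\pi[p_s\,q(g_s^2)]=\cR(p_s,g_s^2)+\pi[p_s\,q\Gamma g_s]\,.
\end{equation}
The right side of \eqref{eq:fisher}, for $p=p_s$, is the rate of decrease of $\pi[p_s\log p_s]$. Hence $\int_0^\infty\cE(\sqrt{p_s})\,ds\le\ell/4$.

Let $I=\int_0^{s_*}\pi[p_s\,q\Gamma g_s]\,ds$. For $0\le g\le1$ we have $\Gamma(g^2)\le4\Gamma g$ and $|G(g^2)|\le\Gamma g+2|Gg|$. Integrate the second identity in \eqref{eq:duhamel}, using Proposition~\ref{prop:generator} and Lemma~\ref{lem:analytic}. This gives $I\le1+C\eps(\ell^2+I)$, so $I\le2$. Integrating the first identity then gives $|e^{s_*L}qf(\sigma)-qe^{s_*G}f(\sigma)|\le C\ell^2\eps$.
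\end{proof}

\begin{proposition}\label{prop:local}
For all $s\ge\eps t$,
\[
\dtv\Big(e^{sL}(\sigma,\cdot),\ \sum_ye^{sL}q(\sigma,y)\,\pi(\cdot\mid\cC_y)\Big)\le C\ell\eps\,.
\]
\end{proposition}

\begin{proof}
Let $u=\sqrt{1+p_s}$. By Lemma~\ref{lem:analytic} and duality, $\pi[|Lp_s|]\le2\ell/s$. Since $p_s\le e^\ell$, \eqref{eq:fisher} gives $\cE(u)\le\ell^2/s$. As $\pi[u^2]=2$, Cauchy--Schwarz and \eqref{eq:ubar} yield
\[
\sum_y\widehat\pi(y)\,\pi_y\big[|p_s-\pi_y[p_s]|\big]=\sum_y\widehat\pi(y)\,\pi_y\big[|u^2-\bar u(y)^2|\big]\le\big(2\eps^3t\ell^2/s\big)^{1/2}\sqrt8\le4\ell\eps\,.
\]
Now $e^{sL}(\sigma,\cdot)=\sum_y\widehat\pi(y)\,p_s\pi_y$ and $\widehat\pi(y)\pi_y[p_s]=e^{sL}q(\sigma,y)$. Finally, $\dtv(\pi_y,\pi(\cdot\mid\cC_y))\le\eps$ by Lemma~\ref{lem:soft}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps'=\frac13e^{-N^\delta}$, which exceeds the errors in Propositions~\ref{prop:semigroup} and~\ref{prop:local}. Let $Y$ have generator $tG$.

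(1) Given $X$, draw independent labels $S_i\sim q(X(s_it),\cdot)$. By Proposition~\ref{prop:local}, $X(s_it)$ lies in a well except with probability $\eps'$, and in that case $S_i=\SK(X(s_it))$. By Proposition~\ref{prop:semigroup}, the law of $S_1$ is within $\eps'$ of that of $Y(s_1)$. Now condition on $X$ up to time $s_it$ and on $S_1,\dots,S_i$. If $X(s_it)$ lies in a well, the same proposition shows that the conditional law of $S_{i+1}$ is within $\eps'$ of $e^{(s_{i+1}-s_i)tG}(S_i,\cdot)$. Summing over $i$, the laws of $(S_i)_{i\le n}$ and $(Y(s_i))_{i\le n}$ are within $2n\eps'$. Replacing $S_i$ by $\SK(X(s_it))$ costs another $n\eps'$.

(2) For $s\ge e^{-N^\delta}$, the two propositions show that $e^{stL}(\sigma,\cdot)$ is within $2\eps'$ of $\sum_yqe^{stG}(\sigma,y)\pi(\cdot\mid\cC_y)$, uniformly in $\sigma$. The latter are the transition kernels of the sequence $(\sigma^{(i)})$. Couple the two sequences step by step.

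(3) By Lemma~\ref{lem:cores} all cores are single edges, and by \eqref{eq:scales} every other edge has weight at most $h/\Lambda$. A core $e=vv'$ is active exactly when $w_e>h$, and its deep states are then its two satisfying assignments. This identifies the wells.

If $\sigma$ satisfies such an edge, then $\pi(\sigma^v)/\pi(\sigma)\le e^{-h/2}$, so $c_v(\sigma)=(1+O(e^{-h/2}))\pi(\sigma^v)/\pi(\sigma)$, and likewise for $v'$. From an unsatisfying assignment each endpoint flips at rate $1-O(e^{-h/2})$, so $q_F^\omega=\frac12+O(e^{-h/2})$ there. Hence $|R^\circ-R|\le\eps R$. Reversing both endpoints does not change $\pi(\sigma^v)+\pi(\sigma^{v'})$, so $\pi(\cC_y)R^\circ(y,y')$ is symmetric. We may therefore take $R'=R^\circ$.
\end{proof}

\appendix

\section{Remaining proofs}\label{app}

\subsection{The bulk at high temperature}\label{app:high}
We prove Proposition~\ref{prop:bulk} in case (c). We bound influences by self-avoiding walks as in \cite{Weitz,CLV}, and then apply the local-to-global argument of \cite{ALO}. Both steps are short, so we include them.

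Consider the Ising model with couplings $\beta J$ on a set $A\subset[N]$, with arbitrary external fields $\phi$. Let $\lambda_i$ be half the log-odds of $\sigma_i$. Then
\[
\Psi_{ij}:=\frac{\partial\lambda_i}{\partial\phi_j}=\frac{\Cov(\sigma_i,\sigma_j)}{\Var(\sigma_i)}\in[-1,1]\,.
\]
Reversing the edges at $i$ one at a time, in the ratio of partition functions that defines $\lambda_i$, gives
\[
\lambda_i=\phi_i+\sum_{v\in A\setminus\{i\}}\operatorname{artanh}\big(\tanh(\beta J_{iv})\tanh\lambda_v'\big)\,.
\]
Here $\lambda'_v$ is half the log-odds of $\sigma_v$ in a model on $A\setminus\{i\}$ whose fields are shifted by constants. The derivative of each summand in $\lambda_v'$ is at most $\tanh(\beta|J_{iv}|)$ in absolute value. By induction on $|A|$, it follows that $|\Psi_{ij}|$ is at most the sum of $\prod_{e\in P}\tanh(\beta|J_e|)$ over self-avoiding paths $P$ from $i$ to $j$.

We have $N\,\E\tanh(\beta|J_e|)\le(\beta/\beta_1)^\alpha<1$. So the sum over all self-avoiding paths has mean $O(N)$, and with high probability it is at most $d^2$, where $d=\lceil\sqrt N\log N\rceil$. The squared entries of the correlation matrix are $\Psi_{ij}\Psi_{ji}\le|\Psi_{ij}|$. Its Frobenius norm, and hence its operator norm, is thus at most $d$, for all $A$ and $\phi$ simultaneously. Therefore
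\[
\sum_{v\in A}\Var\big(\E[u\mid\sigma_v]\big)=\sum_{v\in A}\frac{\Cov(u,\sigma_v)^2}{\Var(\sigma_v)}\le d\,\Var(u)\,.
\]

Let $\mu$ be $\pi$ conditioned on the spins outside $B$. For $A\subset B$ with $|A|>d$, the law of total variance gives
\[
\mu[\Var_Au]\le\frac{|A|}{|A|-d}\cdot\frac1{|A|}\sum_{v\in A}\mu[\Var_{A\setminus\{v\}}u]\,.
\]
Iterate this from $A=B$ down to sets of size at most $d$. The product of the prefactors is at most $N^d$. By \eqref{eq:smallsets},
\[
\log\tau(B)\le d\log N+dN^{2\delta}+h/\Lambda=o(h)\,,
\]
because $\gamma-\frac12>\gamma-\frac1{1+\alpha}>5\delta$. \qed

\subsection{The negative results}\label{app:negative}
Fix $c,\eta>0$. Let $Z_1$ count the edges $e$ with $|w_e-h+\log(c/2)|\le\eta$, such that the other edges meeting $e$ have total weight at most $\eta$. Let $Z_2$ count the paths of three edges with outer weights at least $4h$ and middle weight in $[h,2h]$, such that the other edges meeting the path have total weight at most $h/2$.

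For a fixed edge or path, the total weight of the other edges meeting it converges in law to a one-sided $\alpha$-stable variable, which has a positive density on $(0,\infty)$. Hence $\E Z_1\asymp Nh^{-1-\alpha}$ and $\E Z_2\asymp Nh^{-3\alpha}$. Two distinct objects counted by $Z_i$ must be vertex disjoint. For two disjoint candidates, ignoring the boundedly many edges between them makes their events independent, and increases each probability by a factor $1+o(1)$. So
\[
\E[Z_i(Z_i-1)]\le(1+o(1))(\E Z_i)^2\,.
\]
It follows that $\p(Z_i>0)$ is bounded below if $\E Z_i$ is, and that $Z_i\to\infty$ in probability if $\E Z_i\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}(2)]
Take $c\in(c_1,c_2)$. It suffices to find an eigenvalue in $(c_1,c_2)$ when $Z_1>0$, for a small fixed $\eta$. Let $e=vv'$ be counted by $Z_1$, and start $X$ from $\pi$. Then $e$ is initially satisfied with probability $1-o(1)$. Whatever the other spins do, $e$ becomes unsatisfied at rate $(1+O(\eta)+o(1))c/t$. After a further time of mean $O(1)$, it takes each satisfying assignment with probability $\frac12+o(1)$. Coupling with a spin that is resampled uniformly at rate $c/t$ gives
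\[
\pi[\sigma_v\,e^{stL}\sigma_v]=e^{-cs}+O(\eta)+o(1)\qquad\text{for }s=1,2\,.
\]
Let $\nu$ be the spectral measure of the unit vector $\sigma_v$ for $-tL$. Then $\int(e^{-x}-e^{-c})^2\,\nu(dx)=O(\eta)+o(1)$. For small $\eta$ this forces $\nu((c_1,c_2))>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:oldwells}]
Here $Z_2\to\infty$ in probability. Independently for each path counted by $Z_2$, with probability $\frac18$ the configuration $X(0)$ satisfies its outer edges but not its middle edge. So with probability $1-o(1)$ some path starts in this way; choose one. While it stays in this state, flipping any of its four vertices raises $-\log\pi$ by at least $4h-2h-h/2$. The probability of such a flip before time $st$ is at most $4se^{-h/2}$. Otherwise its middle edge, which belongs to $E_{a,\gamma}$, is unsatisfied at time $st$.
\end{proof}

\end{document}
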